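# Near-optimal universal superset recovery in one-bit compressed sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $O(\varepsilon^{-1}k\log(en/k))$ one-bit measurements suffice to recover a superset of the support of every $k$-sparse $x\in\mathbb R^n$, with at most $\varepsilon\|x\|_0$ false positives. This removes the $k^{3/2}$ term from the bound of Matsumoto, Mazumdar and Pal and proves their conjecture. The matrix is binary, and decoding takes time linear in its number of nonzero entries. We also prove a new lower bound for list-disjunct matrices. Together these results determine the optimal number of measurements up to a constant factor for fixed $\varepsilon$. They determine it up to a power of $\log\log(1/\varepsilon)$ whenever $\varepsilon k\ge\log(n/k)$ or $n=k^{O(1)}$.

## 1. Introduction

Logarithms are natural. As in [1], the sign function takes values in $\{-1,0,1\}$. With a two-valued sign function one measures with both $A$ and $-A$, which costs a factor of two.

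A real $m\times n$ matrix $A$ allows *universal $\varepsilon$-superset recovery* if some decoder, for every $x\in\mathbb R^n$ with $\|x\|_0\le k$, maps $\operatorname{sign}(Ax)$ to a set $C$ with
$$\operatorname{supp}x\subseteq C,\qquad |C|\le(1+\varepsilon)\|x\|_0 .$$
Let $M=M(n,k,\varepsilon)$ be the least possible $m$. Clearly $M\le n$. In *$\varepsilon$-approximate recovery* one asks instead that $|C|\le\|x\|_0$ and $|C\cap\operatorname{supp}x|\ge(1-\varepsilon)\|x\|_0$.

### Previous results

Acharya, Bhattacharyya and Kamath [2] achieved exact support recovery with $O(k^2\log n)$ measurements. Flodin, Gandikota and Mazumdar [3] introduced superset recovery and obtained linear dependence on $k$ for nonnegative signals. For all real signals, Mazumdar and Pal [4] proved $M=O(k^{3/2}\varepsilon^{-1/2}\log(n/k))$.

The best previous bounds I know are due to Matsumoto, Mazumdar and Pal [1]. Their main theorem gives $M=O(\varepsilon^{-1}k\log(n/k))$ **under the restriction** $\varepsilon\le\sqrt{\log(n/k)/k}$. It uses algebraically independent real entries and a decoder running in time $O(mn)$. For general $\varepsilon$ and large $n$ they obtain
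$$\Omega\!\left(\frac k\varepsilon\cdot\frac{\log(n/\varepsilon k)}{\log(k/\varepsilon)}\right)\le M\le O\!\left(\max\Big\{\frac k\varepsilon,\;k^{3/2}\Big\}\log\frac nk\right).$$
They conjecture that the term $k^{3/2}$ can be removed, and they ask what binary matrices can achieve. Later work of Li and Mazumdar [5] gives sublinear-time decoders for exact and approximate recovery, at the cost of more measurements.

### New results

**Theorem 1.** Let $1\le k\le n$, $0<\varepsilon<1$ and $d=\lceil32\varepsilon^{-1}\log(en/k)\rceil$. There is a binary matrix with $d$ ones per column and
$$m=1400\,kd=O\big(\varepsilon^{-1}k\log(en/k)\big)$$
rows that allows universal $\varepsilon$-superset recovery of all real $k$-sparse signals. The decoder runs in time $O(nd)$. It remains correct if up to $d/4$ measurements are corrupted adversarially.

**Theorem 2.** There is an absolute constant $c>0$ with the following property. Let $k\ge2$, $n\ge2k$, $1/(2k)\le\varepsilon<1$ and $K_\varepsilon=\lceil\log\log(3/\varepsilon)\rceil$. Then
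$$M\ge c\min\Big\{n,\ \frac{k\log(n/k)}{\varepsilon\log(3/\varepsilon)}\Big\}
\quad\text{and}\quad
M\ge c\min\Big\{n,\ \frac{k^2}{K_\varepsilon^4},\ \frac{k\log(n/k)}{\varepsilon K_\varepsilon^3}\Big\}.$$
For $\varepsilon<1/2$, the same bounds hold for $\varepsilon$-approximate recovery.

The assumption $\varepsilon\ge1/(2k)$ loses nothing, since every $\varepsilon<1/k$ means exact recovery.

**Corollary 3.** Under the hypotheses of Theorem 2:

1. For fixed $\varepsilon$, $M=\Theta(k\log(n/k))$.
2. If $\varepsilon k\ge\log(n/k)$, then $M$ is within a factor $O(K_\varepsilon^4)$ of $\min\{n,\ \varepsilon^{-1}k\log(n/k)\}$.
3. If $n\le k^D$ for a fixed integer $D$, then for every $\varepsilon$, $M$ is within a factor $O_D(K_\varepsilon^4)$ of $\min\{n,\ k^2,\ \varepsilon^{-1}k\log(n/k)\}$.

For example, take $n=k^2$ and $\varepsilon=k^{-1/4}$. The previous bounds were $\Omega(k^{5/4})$ and $\tilde O(k^{3/2})$. The new bounds are $\Omega\big(k^{5/4}\log k/(\log\log k)^3\big)$ and $O(k^{5/4}\log k)$.

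Theorem 2 comes from a result in group testing. For a column $a$, let $N(a)$ be the set of rows in which it is nonzero, and put $N(T)=\bigcup_{a\in T}N(a)$. A set $T$ of columns *covers* a set of rows $Y$ if $Y\subseteq N(T)$. It covers a column $b$ if it covers $N(b)$. A matrix is *$(k,\ell)$-list-disjunct* if every set of at most $k$ columns covers fewer than $\ell$ other columns.

**Theorem 4.** Let $1\le\ell\le k$ and $n\ge4k$. Put $r=k/\ell$, $h=\log(n/k)$ and $K=\lceil\log\log3r\rceil$. Every $m\times n$ $(k,\ell)$-list-disjunct matrix satisfies, with an absolute constant $c>0$,
$$\text{(a)}\ \ m\ge c\min\Big\{n,\frac{krh}{\log3r}\Big\},\qquad
\text{(b)}\ \ m\ge c\min\Big\{n,\frac{k^2}{K^4},\frac{krh}{K^3}\Big\}.$$

The known upper bound is $O(krh)$. The standard lower bounds are $\Omega(kh)$ and a bound that loses a factor $\log(kr)$; see [6, 7]. Chlebus and Kowalski [8] proved a bound of the form (a) for selectors, which are a special class of list-disjunct matrices. Part (a) extends their bound to the whole class. Part (b) makes the loss exponentially smaller when $\ell\ge h$. To my knowledge it is new even for selectors.

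A gap remains for small $\varepsilon$. Outside cases 2 and 3 of Corollary 3 it can still be of order $\log(1/\varepsilon)$. At $\varepsilon\approx1/k$ this is the classical $\log k$ gap for disjunct matrices, which this paper does not close.

## 2. The upper bound

Suppose every column has exactly $d$ nonzero entries. Call $a\in X$ *crowded in $X$* if $|N(a)\cap N(X\setminus\{a\})|\ge d/4$. We use a variant of the strongly list union-free property of [1].

> **(P)** Every set $X$ of at most $2k$ columns has at most $\varepsilon|X|/2$ crowded members.

**Lemma 5.** With $d$ and $m$ as in Theorem 1, some binary matrix satisfies (P).

*Proof.* Split the rows into $d$ blocks of size $q=1400k$. Independently for each column and each block, put a one in a uniformly random row of the block.

Fix $X$ of size $w\in[1,2k]$ and $S\subseteq X$ of size $j=\lfloor\varepsilon w/2\rfloor+1$. Expose the columns of $X\setminus S$. Then expose the $jd$ ones of $S$ one at a time, and call such a one a *repeat* if its row has already been used. Given the past, each is a repeat with probability at most $w/q$.

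If a row has at least two ones in $X$, then at least half of its ones in $S$ are repeats. So if every member of $S$ is crowded, there are at least $jd/8$ repeats.

Put $z=\log(2ek/w)\ge1$ and $y=\log(en/k)\ge1$. Since $512e<1400$, the probability that every member of $S$ is crowded is at most
$$2^{jd}(w/q)^{jd/8}=(256w/q)^{jd/8}\le e^{-zjd/8}\le e^{-2wzy}.$$
The number of pairs $(X,S)$ with $|X|=w$ is at most $(2en/w)^w=e^{w(z+y-1)}\le e^{wzy}$. Hence (P) fails with probability at most $\sum_{w\ge1}e^{-wy}=k/(en-k)<1$. ∎

**Decoder.** Start with $C=\emptyset$, and mark every row whose reported measurement is nonzero. While some column $a\notin C$ has at least $d/2$ marked rows in $N(a)$, add $a$ to $C$ and mark all of $N(a)$. Output $C$.

The decoder in [1] makes two passes of this kind and handles cancellations by algebraic independence. We instead run the rule until it stops, as in Viderman's decoder for expander codes [9]. We then apply (P) to the set of undiscovered coordinates alone.

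**Lemma 6.** Suppose (P) holds, $\|x\|_0\le k$, and at most $d/4$ measurements are corrupted. Let $T=\operatorname{supp}x$. Then the output satisfies $T\subseteq C$ and $|C\setminus T|\le\varepsilon|T|$.

*Proof. No false negatives.* Suppose $H=T\setminus C$ is nonempty when the decoder stops. By (P), some $a\in H$ is not crowded in $H$. So more than $3d/4$ rows of $N(a)$ lie outside $N(H\setminus\{a\})$. Let $p$ be such a row.

- If $p\in N(C)$, then $p$ is marked.
- Otherwise $a$ is the only column of $T$ that is nonzero in row $p$. Then $(Ax)_p=A_{pa}x_a\ne0$, so $p$ is marked unless it is corrupted.

Thus $a$ has more than $d/2$ marked rows, and the decoder could not have stopped.

*Few false positives.* Suppose that at some moment $F=C\setminus T$ has size $\lfloor\varepsilon|T|\rfloor+1\le k$. Put $X=T\cup F$, so that $|X|\le2k$. When a column $a\in F$ was added, at least $d/4$ of its rows were marked and uncorrupted. Each such row lies in $N(T)$ or in a column added earlier, and hence in $N(X\setminus\{a\})$. So every member of $F$ is crowded in $X$. Now (P) gives $|F|\le(\varepsilon|T|+\varepsilon|F|)/2<|F|$, a contradiction. ∎

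To implement the decoder, keep a count of marked rows for each column and a queue of columns that have reached $d/2$. Each row is marked at most once, so the time is $O(nd+m)=O(nd)$. This proves Theorem 1.

*Remark (explicit matrices).* Suppose $|N(X)|\ge(1-\varepsilon/16)d|X|$ whenever $|X|\le2k$. Then at most $\varepsilon d|X|/8$ ones of $X$ lie in shared rows, so (P) holds. For every fixed $\alpha>0$, Guruswami, Umans and Vadhan [10] construct such matrices explicitly with $d=(\varepsilon^{-1}\log n)^{O_\alpha(1)}$ and $m\le d^2(2k)^{1+\alpha}$. Lemma 6 applies to them unchanged.

## 3. Deduction of Theorem 2 and Corollary 3

**Proof of Theorem 2.** We use the perturbation argument of [1, 2]. Let $A$ allow $\varepsilon$-superset recovery. Put $k'=\lfloor k/2\rfloor$ and $\ell=\lfloor\varepsilon k'\rfloor+1\le k'$. We claim that $A$ is $(k',\ell)$-list-disjunct.

Suppose instead that a set $T$ with $|T|\le k'$ covers a disjoint set $S$ of $\ell$ columns. By avoiding finitely many hyperplanes, choose $x$ with support $T$ and $(Ax)_p\neq0$ for all $p\in N(T)$. For small $\eta>0$, the $k$-sparse vector $x+\eta\mathbf 1_S$ has the same measurements as $x$. The common output contains $T\cup S$ and has size at most $(1+\varepsilon)|T|$. This gives $\ell\le\varepsilon k'$, a contradiction.

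For approximate recovery with $\varepsilon<1/2$, take $\ell=\lfloor2\varepsilon k'\rfloor+1\le k'$. The same two signals give $(1-\varepsilon)(|T|+\ell)\le|T|$. So $\ell\le2\varepsilon k'$, again a contradiction.

In both cases $n\ge4k'$, and $r=k'/\ell$ satisfies $r\le1/\varepsilon$ and $r=\Omega(1/\varepsilon)$. Apply Theorem 4. ∎

**Proof of Corollary 3.** Everything follows from Theorems 1 and 2, except the bound $M=O_D(k^2)$ in part 3. For this we use the Kautz–Singleton construction [11]. Take a prime $q\in(8kD,16kD]$ and index the rows by $\mathbb F_q^2$. Let the columns be the graphs of $n$ distinct polynomials of degree less than $D$. Then $d=q$, and two columns share fewer than $D$ rows. No column is crowded in a set of size at most $2k$, so Lemma 6 applies. ∎

## 4. Proof of Theorem 4

We choose $5\ell$ random *target* columns and try to cover $\ell$ of them by $k$ other columns. An exchange argument covers about $h/\log r$ rows per column used, which gives (a).

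For (b), we first cover almost all rows of the targets more cheaply, by sampling columns with a bias towards those that meet the targets. The exchange argument then handles the rows that are left.

### 4.1 Preliminaries

A set $N(T)$ with $|T|=k$ contains the supports of fewer than $2k$ columns. It therefore arises from at most $\binom{2k}k$ such sets $T$. Hence $2^m\ge\binom nk/\binom{2k}k\ge(n/2k)^k$, and $m\ge kh/2$. This proves the theorem for bounded $r$.

From now on **$r$ exceeds a sufficiently large absolute constant**. Then $K$ and $k\ge r$ are large too. We may also assume
$$m\le n/80,\qquad m\le krh .$$

Build a set $T_0$ by repeatedly adding a column that has more than $4m/k$ rows outside $N(T_0)$. At the end $|T_0|\le k/4$. Replace every $N(a)$ by $N(a)\setminus N(T_0)$. Now
$$|N(a)|\le4m/k\quad\text{for all }a.\tag{1}$$
Choose a set $R$ of at most $m$ columns that covers $N([n])$. Put $Q=[n]\setminus(T_0\cup R)$, so $|Q|\ge n/2$. List-disjunctness of the original matrix gives:

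> **(∗)** No set $T$ of at most $3k/4$ columns covers $\ell$ columns of $Q\setminus T$.

Put
$$L=5\ell,\qquad \mu^*=\frac{2e^{-h/2}}k,\qquad s=\max\Big\{1,\Big\lfloor\frac h{12\log r}\Big\rfloor\Big\}\ge\frac h{24\log r}.$$
Call a probability distribution $\mu$ on $Q$ *diffuse* if $\mu(a)\le\mu^*$ for all $a$. The uniform distribution is diffuse.

Given a diffuse $\mu$, draw the targets $b_1,\dots,b_L$ independently from $\mu$, and let $S=\{b_1,\dots,b_L\}$. The expected number of targets equal to an earlier target is at most $L^2\mu^*\le50\ell/r\le\ell/10$. So the following event has probability at least $0.9$.

> **(E1)** Fewer than $\ell$ targets equal an earlier target.

### 4.2 The exchange argument and part (a)

**Lemma 7.** If $\mu$ is diffuse, the following event has probability at least $0.9$.

> **(E2)** Every $Y\subseteq N(S)$ is covered by a set of at most $|Y|/s+L$ columns, fewer than $\ell$ of which lie in $S$.

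*Proof.* If $s=1$, use columns of $R$. So assume $s\ge2$.

Say that a tuple of columns $(a_1,\dots,a_\ell)$ *splits* a set of rows $V$ if $V=V_1\cup\dots\cup V_\ell$ with $V_i\subseteq N(a_i)$ and $|V_i|\le s$. Let $\Gamma(V)$ be the set of columns that occur in some tuple splitting $V$. Call $V$ *rare* if $|V|\le\ell s$ and $|\Gamma(V)|\le L$.

Since $\max\{m,\ell s\}\le krh$, the number of rare sets is at most
$$\Big(\frac{e\,krh}{\ell s}\Big)^{\ell s}\le(24e\,r^2\log r)^{\ell s}\le r^{3\ell s}\le e^{\ell h/4}.$$
For each rare $V$,
$$\Pr\big(|\Gamma(V)\cap S|\ge\ell\big)\le2^L(L\mu^*)^\ell=(320e^{-h/2}/r)^\ell .$$
So with probability at least $0.9$, every rare $V$ has $|\Gamma(V)\cap S|<\ell$. Assume this.

Given $Y$, assign each of its rows to a target containing it, and cut each target's share into pieces of size at most $s$. This writes $Y$ as a union of at most $|Y|/s+L$ pieces of size at most $s$, each assigned to a column containing it. Among all representations of that form, choose one with the fewest pieces assigned to columns of $S$.

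Suppose it uses $\ell$ distinct columns of $S$. Take one piece from each, and let $V$ be their union. Then $|\Gamma(V)\cap S|\ge\ell$, so $V$ is not rare and $|\Gamma(V)|>L\ge|S|$. Hence some tuple splitting $V$ has a member outside $S$. Replacing our $\ell$ pieces by the $\ell$ pieces of this tuple contradicts minimality. ∎

Take $\mu$ uniform, and fix targets satisfying (E1) and (E2). By (1), $|N(S)|\le20m/r$. If $m\le krs/80$, then (E2) covers $N(S)$ with at most $k/4+L\le3k/4$ columns. More than $3\ell$ distinct targets lie outside this cover, contradicting (∗).

Therefore $m>krs/80$, which proves (a). It also gives $n\ge80m>kr$, so
$$\mu^*\le\frac2{k\sqrt r}.\tag{2}$$

To prove (b), assume for a contradiction that
$$m\le c_0k^2/K^4\quad\text{and}\quad m\le c_0krh/K^3,\qquad c_0=10^{-8}.\tag{3}$$
Put $\delta=e^{-K}$, so that $1/(e\log3r)\le\delta\le1/\log r$.

### 4.3 A distribution with stable row marginals

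For a distribution $\nu$ on $Q$ and a row $p$, write
$$\nu_p=\nu\{a:p\in N(a)\},\qquad u_p(\nu)=k\nu_p+\delta .$$
By (1), $\sum_pu_p(\nu)\le5m$. Cauchy–Schwarz then gives
$$\sum_p\sqrt{u_p(\nu)}\le3m.\tag{4}$$

Below, $\mathsf H$ denotes entropy and $\mathrm{KL}$ denotes relative entropy.

**Lemma 8.** There is a diffuse $\mu$ with the following property. Writing $u_p=u_p(\mu)$, every distribution $\nu$ on $Q$ satisfies
$$\Delta(\nu):=\sum_p\frac{\big(\sqrt{u_p(\nu)}-\sqrt{u_p}\big)^2}{\sqrt{u_p}}\le\frac{12m}h\,\mathrm{KL}(\nu\|\mu).$$

*Proof.* Put $\gamma=h/(6m)$. Let $\mu$ maximize
$$\Phi(\nu)=\mathsf H(\nu)-\gamma\sum_p\sqrt{u_p(\nu)}$$
over all distributions on $Q$. The second term is smooth because $\delta>0$, while entropy has infinite inward slope at the boundary of the simplex. So $\mu$ has full support, and for some Lagrange multiplier $\lambda$,
$$-\log\mu(a)=\lambda+\gamma\sum_{p\in N(a)}\frac k{2\sqrt{u_p}}\qquad(a\in Q).\tag{5}$$

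Averaging (5) under $\mu$ gives $\mathsf H(\mu)\le\lambda+\gamma\sum_p\sqrt{u_p}$. Comparing with the uniform distribution and using (4), we get
$$\lambda\ge\Phi(\mu)\ge\log(n/2)-h/2 .$$
By (5), $\mu(a)\le e^{-\lambda}\le\mu^*$. So $\mu$ is diffuse.

Now let $v_p=u_p(\nu)$. Average (5) under $\nu$ and under $\mu$, and subtract. This gives
$$\mathrm{KL}(\nu\|\mu)=\mathsf H(\mu)-\mathsf H(\nu)+\gamma\sum_p\frac{v_p-u_p}{2\sqrt{u_p}} .$$
Since $\Phi(\mu)\ge\Phi(\nu)$, the right side is at least
$$\gamma\sum_p\Big(\sqrt{u_p}-\sqrt{v_p}+\frac{v_p-u_p}{2\sqrt{u_p}}\Big)=\frac\gamma2\Delta(\nu).\qquad∎$$

Fix this $\mu$ for the rest of the proof. Call a row $p$ *light* if $k\mu_p<\delta$, *heavy* if $k\mu_p>16K$, and *medium* otherwise. For a set of rows $W$, put $\omega(W)=\sum_{p\in W}\sqrt{u_p}$.

We need two consequences of the definition of $\Delta$. First, the inequality $v\le2u+2(\sqrt v-\sqrt u)^2$ gives
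$$\sum_{p\in W}\frac{k\nu_p}{\sqrt{u_p}}\le2\omega(W)+2\Delta(\nu).\tag{6}$$
Second, if $p$ is medium and $\nu_p<\mu_p/2$, then $u_p(\nu)\le\frac34u_p$. Since $(1-\sqrt3/2)^2>1/60$,
$$\omega\big(\{p\text{ medium}:\nu_p<\mu_p/2\}\big)\le60\,\Delta(\nu).\tag{7}$$

### 4.4 Tilting towards the targets

Put
$$t=3K,\qquad \beta=128Kt^2=1152K^3,\qquad g=\lfloor(L-1)/t\rfloor .$$
Then $gt\le L-1$ and $(g+1)/L\ge1/t$. The case $g=0$ is allowed.

For a medium row $p$, let $\Lambda_p=\beta/(k\mu_p)\in[1,\beta/\delta]$. Such a row has $u_p\le2k\mu_p$ and $u_p\le17K$. Using $\log z\le\sqrt z$ and the fact that $K$ is large,
$$\log\Lambda_p\le\log\frac{2\beta}{u_p}\le\frac{\sqrt{17K}\log(2\beta)+1}{\sqrt{u_p}}\le\frac K{\sqrt{u_p}}.\tag{8}$$

For a set $W$ of medium rows, define
$$G_W(a,b)=\max\big(\{1\}\cup\{\Lambda_p:p\in N(a)\cap N(b)\cap W\}\big).$$
The *$W$-tilt* by columns $b_1,\dots,b_j$ is the distribution on $Q$ proportional to $\mu(a)\prod_iG_W(a,b_i)$. A *random $W$-tilt* is the $W$-tilt by $g$ independent samples from $\mu$.

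**Lemma 9.** Let $\nu$ be a random $W$-tilt, and let
$$W'=\{p\in W:\Pr(\nu_p<\mu_p/2)>1/4\}.$$
Then $\omega(W')\le\omega(W)/2$.

*Proof.* Write $G=G_W$. Let $\Delta_j$ be the expected value of $\Delta$ for the tilt by $j$ independent samples from $\mu$. Thus $\Delta_0=0$.

Let $1\le j\le g$. Let $\pi$ be the tilt by independent samples $b_1,\dots,b_j$, and let $\pi^{(i)}$ be the tilt by all of them except $b_i$. Since $G\ge1$, the normalizing constant of $\pi$ is at least $1$, and $\pi(a)\le\pi^{(i)}(a)G(a,b_i)$. Hence
$$\mathrm{KL}(\pi\|\mu)\le\sum_{i,a}\pi(a)\log G(a,b_i)\le\sum_{i,a}\pi^{(i)}(a)\,G(a,b_i)\log G(a,b_i).$$
For fixed $a$, (8) gives
$$\mathbb E_{b\sim\mu}\big[G(a,b)\log G(a,b)\big]\le\sum_{p\in N(a)\cap W}\mu_p\Lambda_p\log\Lambda_p\le\frac{\beta K}k\sum_{p\in N(a)\cap W}\frac1{\sqrt{u_p}}.$$
The sample $b_i$ is independent of $\pi^{(i)}$. So by (6),
$$\mathbb E\,\mathrm{KL}(\pi\|\mu)\le\frac{2g\beta K}{k^2}\big(\omega(W)+\Delta_{j-1}\big).$$
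Lemma 8, the bound $g\le5\ell/(3K)$ and (3) now give
$$\Delta_j\le\frac{46080\,K^3m}{krh}\big(\omega(W)+\Delta_{j-1}\big)\le\frac{\omega(W)+\Delta_{j-1}}{481}.$$
By induction, $\Delta_g\le\omega(W)/480$. Taking expectations in (7) gives $\omega(W')/4\le60\Delta_g\le\omega(W)/8$. ∎

Let $W_0$ be the set of medium rows. Put $J=2K$, and let $W_{i+1}=W_i'$ for $0\le i<J$. By Lemma 9 and (4), since $K$ is large,
$$\sum_{p\in W_J}k\mu_p\le\sqrt{17K}\,\omega(W_J)\le3m\sqrt{17K}\,4^{-K}\le\delta m.\tag{9}$$

Adding a column $b$ to a $W_i$-tilt $\nu$ introduces the normalizing factor
$$Z_i(\nu,b)=\sum_a\nu(a)G_{W_i}(a,b)\ge1 .$$
Call $b\in Q$ *bad* if, for some $i<J$, a random $W_i$-tilt $\nu$ has $\Pr(Z_i(\nu,b)>2)>1/4$. Otherwise call $b$ *good*. This is a deterministic property of $b$.

For every $\nu$, (1) and the identity $\mu_p\Lambda_p=\beta/k$ give $\mathbb E_{b\sim\mu}[Z_i(\nu,b)-1]\le4\beta m/k^2$. Apply Markov's inequality twice and sum over $i$. By (3),
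$$\mu(\text{bad columns})\le16J\beta m/k^2=36864\,K^4m/k^2\le1/50 .$$
So for targets drawn from $\mu$, the following event has probability at least $0.9$.

> **(E3)** Fewer than $\ell$ of $b_1,\dots,b_L$ are bad.

### 4.5 The random cover

Draw the targets from $\mu$. Given the targets, form a set $T_1$ from the following independent draws.

- Make $\lfloor k/8\rfloor\ge k/16$ draws from $\mu$.
- For each *level* $0\le i<J$, make $\lfloor k/(8J)\rfloor\ge k/(32K)$ draws. In each, choose a fresh uniform $(g+1)$-subset $I\subseteq[L]$, and draw a column from the $W_i$-tilt by $(b_j)_{j\in I}$.

There are at most $k/4$ draws in total.

**Lemma 10.** Condition on $b_j=b$, where $b$ is good. Let $p\in N(b)$ be neither light nor in $W_J$. Then $\Pr(p\notin N(T_1))\le\delta$.

*Proof.* If $p$ is heavy, the draws from $\mu$ all miss it with probability at most $e^{-k\mu_p/16}\le\delta$.

Otherwise $p\in W_i\setminus W_{i+1}$ for some $i<J$. By symmetry take $j=1$. For a $g$-subset $I\subseteq\{2,\dots,L\}$, let $\nu^I$ be the $W_i$-tilt by the targets indexed by $I$. Call $I$ *useful* if
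$$\nu^I_p\ge\mu_p/2\quad\text{and}\quad Z_i(\nu^I,b)\le2 .$$
Since $p\notin W_{i+1}$ and $b$ is good, each $I$ is useful with probability at least $1/2$. These events are independent for pairwise disjoint sets $I$.

If $I$ is useful, a column drawn from the tilt by $I\cup\{1\}$ contains row $p$ with probability at least
$$\frac{\Lambda_p\,\nu_p^I}{Z_i(\nu^I,b)}\ge\frac\beta{4k}.$$
Let $f$ be the fraction of $g$-subsets of $\{2,\dots,L\}$ that are useful. Given all the targets, each draw at level $i$ contains $p$ with probability at least
$$\frac{g+1}L\cdot f\cdot\frac\beta{4k}\ge\frac{f\beta}{4kt}.$$
So all draws at level $i$ miss $p$ with probability at most $\exp\big(-f\beta/(128Kt)\big)=e^{-tf}$.

To bound $\mathbb E e^{-tf}$ we use Hoeffding's averaging argument for U-statistics [12]. Choose pairwise disjoint $g$-subsets $I_1,\dots,I_t$ of $\{2,\dots,L\}$ uniformly, independently of the targets. Let $U$ be the number of indices $e\in[t]$ for which $I_e$ is useful.

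Given the targets, $U$ has mean $tf$. Given the subsets, $U$ is a sum of $t$ independent indicators, each with mean at least $1/2$. By Jensen's inequality,
$$\mathbb E\exp(-tf)\le\mathbb E\exp(-U)\le\Big(\frac{1+\exp(-1)}2\Big)^t\le\exp(-t/3)=\delta.\qquad∎$$

Let $Y$ be the set of rows that lie in some good target but not in $N(T_1)$. We count light rows, rows of $W_J$ and all other rows separately. By (1), (9) and Lemma 10,
$$\mathbb E|Y|\le L\Big(\sum_{p\text{ light}}\mu_p+\sum_{p\in W_J}\mu_p+\delta\sum_p\mu_p\Big)\le\frac{6L\delta m}k=\frac{30\delta m}r .$$
By (3), this is at most $30c_0kh/\log r\le720c_0ks\le ks/40$. So the following event has probability at least $0.9$.

> **(E4)** $|Y|\le ks/4$.

It remains to check that $T_1$ contains few targets. Fix $j$. The distribution used in any draw is pointwise at most $\beta/\delta$ times a distribution that does not depend on $b_j$, namely the one with $b_j$ left out of the tilt. So that draw equals $b_j$ with probability at most $\beta\mu^*/\delta$.

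By (2), the expected number of indices $j$ with $b_j\in T_1$ is at most
$$L\cdot\frac k4\cdot\frac{\beta\mu^*}\delta\le\frac{5\ell\beta}{2\delta\sqrt r}\le\frac\ell{10}.$$
The last step holds because $\beta/\delta=O(K^3\log r)$ and $r$ is large. So the following event has probability at least $0.9$.

> **(E5)** Fewer than $\ell$ of $b_1,\dots,b_L$ lie in $T_1$.

### 4.6 Conclusion

With probability at least $1/2$, all of (E1)–(E5) hold. Fix such an outcome. By (E2) and (E4), $Y$ is covered by a set $T_2$ of at most $k/4+L$ columns with $|T_2\cap S|<\ell$. The set $T=T_1\cup T_2$ has at most $k/2+L\le3k/4$ columns, and it covers every good target.

From the $5\ell$ targets, discard in turn the repeated ones, the bad ones, those in $T_1$ and those in $T_2$. Each step discards fewer than $\ell$. More than $\ell$ distinct columns of $Q\setminus T$ remain, and $T$ covers all of them. This contradicts (∗). Hence (3) is false, which proves (b) and completes the proof of Theorem 4. ∎
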